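\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[$SU(n)$ Casson invariants in every degree]
{The $SU(n)$ Casson invariants of fibered knots in every degree via a Lax operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
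For coprime integers $0<d<n$, the $SU(n)$ Casson invariant of degree $d$ of a
fibered knot is a universal polynomial in the Conway coefficients. We write it in
terms of the logarithm of the Conway polynomial and determine the sign of every
coefficient, for all $n$ and $d$. A monomial has a positive coefficient if its weight
lies between $\max(d,n-d)$ and $n-1$, and is absent otherwise. It follows that the
invariants of a given rank satisfy no linear relation besides duality. In terms of the
Conway coefficients themselves we obtain positivity in the two extreme weights. This
covers the whole polynomial when $\min(d,n-d)\le 2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sect:intro}

\emph{How does a count of $SU(n)$ representations of a knot group depend on the
central element assigned to the longitude?} Let $K$ be a fibered knot, and let
$0<d<n$ be coprime. Frohman \cite{F} defines an integer $\lambda_{n,d}(K)$, an
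algebraic count of the representations that send the longitude to $e^{2\pi id/n}$.
Boden and Nicas \cite{BN} show that
\[
\lambda_{n,d}(K)=q_{n,d}(C_0,C_1,\dots,C_{n-1}),
\]
where $\nabla(z)=\sum_k C_kz^{2k}$ is the Conway polynomial of $K$, and $q_{n,d}$ is a
homogeneous polynomial of degree $n-1$ that is independent of $K$. Homogeneity allows
us to set $C_0=1$. Duality gives $q_{n,d}=q_{n,n-d}$. We assign \emph{weight} $k$ to
$C_k$. The first few polynomials are shown in Table~\ref{tab:q}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c||l|c|}
\hline
$(n,d)$ & $q_{n,d}$ & weights\\
\hline
$(2,1)$ & $C_1$ & $1$\\
\hline
$(3,1)$ & $2C_2+C_1^2$ & $2$\\
\hline
$(4,1)$ & $5C_3+7C_1C_2+C_1^3$ & $3$\\
\hline
$(5,1)$ & $14C_4+26C_1C_3+11C_2^2+16C_1^2C_2+C_1^4$ & $4$\\
\hline
$(5,2)$ & $q_{5,1}+2C_3+2C_1C_2$ & $3,4$\\
\hline
\end{tabular}
\bigskip
\caption{The universal polynomials in low rank.}
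\label{tab:q}
\end{table}

The known formula for $q_{n,d}$ is the value at $t=1$ of an alternating sum of
rational functions in $t$, whose terms have poles of high order there. Neither the
signs nor the weights in the table can be read from it. The following question has its
origin in the computations and conjectures of \cite{BN}.

\begin{quest}
\label{q:main}
Which weights occur in $q_{n,d}$, and are its coefficients non-negative?
\end{quest}

We answer the first half completely. For the second half we use the variables $p_k$
defined by
\begin{equation}
\label{eq:p}
\nabla(z)=\exp\sum_{k\ge1}\frac{p_k}{k}\,z^{2k}.
\end{equation}
They are additive under connected sum, and $p_k$ has weight $k$. For a partition
$\rho$ of size $|\rho|$ and length $\ell(\rho)$, let $p_\rho=\prod_i p_{\rho_i}$ and
$C_\rho=\prod_i C_{\rho_i}$. Our main result is

\begin{thm}
\label{thm:main}
Let $0<d<n$ be coprime. The coefficient of $p_\rho$ in $q_{n,d}$ is strictly positive if
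\begin{equation}
\label{eq:range}
\max(d,n-d)\le|\rho|\le n-1,
\end{equation}
and is zero otherwise.
\end{thm}

The theorem comes from a recursion that contains no subtraction. For $k\ge1$ and
$0<i<r$, put
\begin{equation}
\label{eq:L}
L_k(r,i)=\frac{(2k)!\,(i-1)!\,(r-i-1)!}{r!\,k!\,(r-k-1)!\,(k-i)!\,(k-r+i)!}
\qquad\text{if }\max(i,r-i)\le k\le r-1,
\end{equation}
and $L_k(r,i)=0$ in all other cases. We write $\{x\}$ for the fractional part of $x$.

\begin{thm}
\label{thm:rec}
There are polynomials $c_a(\mu)$ in $p_1,p_2,\dots$ with non-negative coefficients,
defined for $a\ge1$ and $0<\mu<1$, such that for coprime $0<d<n$ and $\mu=d/n$,
\begin{equation}
\label{eq:rec}
k\frac{\partial q_{n,d}}{\partial p_k}
=\sum_{r\ge2}\ \sum_{a_1+\cdots+a_r=n}
L_k\big(r,\{a_1\mu\}+\cdots+\{a_r\mu\}\big)\,c_{a_1}(\mu)\cdots c_{a_r}(\mu).
\end{equation}
The coefficient of the linear monomial $C_k$ in $q_{n,d}$ is $L_k(n,d)$.
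\end{thm}

The $c_a(\mu)$ are the coefficients of a Lax operator attached to the slope $\mu$, and
the $p_k$ are the times of its flows. We record three consequences.

\begin{cor}
\label{cor:main}
Let $d$ range over the integers prime to $n$ with $0<d<n$.
\begin{enumerate}
\item The polynomial $q_{n,d}$ has exactly $\min(d,n-d)$ non-zero weighted homogeneous
components. In particular, it is weighted homogeneous if and only if $d=1$ or $d=n-1$.
\item For fixed $n$, the invariants $\lambda_{n,d}$ with $d\le n/2$ are linearly
independent functions on the set of fibered knots in $S^3$.
\item For fixed $(n,d)$ and all sufficiently large $m$, the invariant $\lambda_{n,d}$
of the connected sum of $m$ copies of $K$ is a polynomial with non-negative
coefficients in the Conway coefficients of $K$. The monomials $C_\rho$ that occur are
those satisfying \eqref{eq:range}.
\end{enumerate}
\end{cor}

Each $C_k$ is a positive polynomial in the $p_j$. Positivity in the $C_k$, which is the
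case $m=1$ of the first assertion in (3), is therefore a stronger property. We are not
able to prove it in general. What we can prove is the following.

\begin{thm}
\label{thm:extreme}
For all coprime $0<d<n$, the components of $q_{n,d}$ of weights $\max(d,n-d)$ and $n-1$
have non-negative coefficients as polynomials in the $C_k$. If $\min(d,n-d)\le2$, then
so does $q_{n,d}$.
\end{thm}

Let us place these results in context. Frohman computes $\lambda_{n,d}$ by adapting the
recursion of Atiyah and Bott \cite{AB} to Lefschetz numbers, and the invariants are
extended to knots that need not be fibered in \cite{FN}. The closest earlier work is
\cite{BN}. Starting from Zagier's solution \cite{Z} of the recursion, Boden and Nicas
construct the polynomials $q_{n,d}$ and evaluate their component of top weight by means
of integral equations. Related combinatorial identities are studied in \cite{N}. The
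top component is the same for all $d$, so the dependence on $d$ lies entirely in the
lower weights. These are our main subject.

Several of our tools are borrowed. Writing the Harder--Narasimhan recursion as an
ordered product in a quantum torus is an idea of Reineke \cite{R} and of Kontsevich and
Soibelman \cite{KS}. The way we obtain a Lax operator from a factorization is the
dressing method for the Toda hierarchy \cite{UT}. The sign argument of
Lemma~\ref{lem:paths} is the one used for broken lines \cite{GHKK}.
Theorem~\ref{thm:extreme} depends on the positivity theorem of Burcroff, Lee and Mou
\cite{BLM1,BLM2}, which is not needed for the other results.

In Section~\ref{sect:AB} we recall the Atiyah--Bott recursion. The Lax operator and its
flows are constructed in Section~\ref{sect:Lax}, and we pass to the limit $t\to1$ in
Section~\ref{sect:limit}. Section~\ref{sect:signs} contains the proofs of
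Theorems~\ref{thm:main} and~\ref{thm:rec} and of Corollary~\ref{cor:main}. In
Section~\ref{sect:low} we identify the component of lowest weight and prove
Theorem~\ref{thm:extreme}. The calculation that produces \eqref{eq:L} is carried out in
the appendix.

\section{The Casson invariants and the Atiyah--Bott recursion}
\label{sect:AB}

Let $\Sigma$ be the fiber of $K$, a surface of genus $g$ with one boundary component,
and let $h$ be the monodromy. We normalize the Alexander and Conway polynomials by
\[
\Delta(y)=y^{-g}\det\big(1-yh\,\big|\,H^1(\Sigma)\big)=\nabla(z),
\qquad z^2=y-2+y^{-1}.
\]
Let $\cN_{n,d}$ be the space of conjugacy classes of homomorphisms
$\pi_1\Sigma\to SU(n)$ that send the boundary loop to $e^{2\pi id/n}$. For coprime $n$
and $d$ it is a closed manifold on which $h$ acts. We put
\[
\Lambda_{n,d}(t)=\sum_i(-t)^i\tr\big(h\,\big|\,H^i(\cN_{n,d};\bQ)\big),
\qquad \lambda_{n,d}(K)=\Lambda_{n,d}(1).
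\]
This fixes our sign convention for the invariant.

We call $n$, $d$ and $d/n$ the \emph{rank}, \emph{degree} and \emph{slope} of a vector
$\gamma=(n,d)$, and use the pairing
\[
\la(n,d),(n',d')\ra=2(n'd-nd').
\]

\begin{Def}
For $n\ge1$ let
\begin{equation}
\label{eq:B}
B_n=\frac{\prod_{i=1}^n\Delta(t^{2i-1})}
{(t^{-n}-t^n)\prod_{i=1}^{n-1}(t^{-i}-t^i)^2}.
\end{equation}
The Laurent series $S_\gamma=S_{n,d}$ in $t$, for $n\ge1$ and $d\in\bZ$, are defined by
the \emph{Atiyah--Bott recursion}
\begin{equation}
\label{eq:AB}
B_n=\sum_{r\ge1}\ \sum_{\gamma_1+\cdots+\gamma_r=(n,d)}
t^{\sum_{i<j}\la\gamma_i,\gamma_j\ra}\,S_{\gamma_1}\cdots S_{\gamma_r},
\end{equation}
where the $\gamma_i$ have positive ranks and strictly decreasing slopes.
\end{Def}

The sum converges $t$-adically. The symmetries of \eqref{eq:AB} give
\begin{equation}
\label{eq:sym}
S_{n,d}=S_{n,d+n}=S_{n,-d}.
\end{equation}
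We use the following known facts.

\begin{thm}[\cite{AB,BN,F,Z}]
\label{thm:known}
\leavevmode
\begin{enumerate}
\item If $n$ and $d$ are coprime, then
\[
t^{(g-1)n^2}S_{n,d}=\frac{t^g\Delta(t)}{1-t^2}\,\Lambda_{n,d}(t).
\]
\item Each $S_{n,d}$ is a linear combination of the products $B_{n_1}\cdots B_{n_r}$
with $n_1+\cdots+n_r=n$. The coefficients lie in $\bQ(t)$ and do not depend on $\Delta$.
\item If $\Delta=1$, then $S_{n,d}=t^{n^2}/\prod_{i=1}^n(1-t^{2i})$ when $n$ divides
$d$, and $S_{n,d}=0$ otherwise.
\end{enumerate}
\end{thm}

Part (2) is a consequence of Zagier's formula. Part (3) is the Atiyah--Bott recursion on
the projective line, where a semistable bundle is a sum of copies of one line bundle.

The term $C_kz^{2k}$ of $\Delta(t^{j})$ vanishes to order $2k$ at $t=1$. By (2), every
coefficient of the Laurent expansion of $(t^{-1}-t)S_{n,d}$ at $t=1$ is thus a
homogeneous polynomial of degree $n$ in finitely many $C_k$. In the coprime case the
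constant coefficient is $C_0\,q_{n,d}$, by (1). Here we use that every monic integer
polynomial in $z^2$ with constant term $1$ is the Conway polynomial of a fibered knot
in $S^3$ \cite{Bu}, so that a homogeneous polynomial in the $C_k$ is determined by its
values on fibered knots.

From now on we take $\Delta=\nabla$ to be the series \eqref{eq:p}, with the $p_k$ as
formal variables. Our coefficients are formal sums $\sum_\rho b_\rho(t)p_\rho$ with
$b_\rho\in\bQ((t))$, and convergence is $t$-adic for each $\rho$ separately. We call
$\ell(\rho)$ the \emph{length} of a term containing $p_\rho$, and write
\[
\partial_k=k\frac{\partial}{\partial p_k}.
\]

\section{The Lax operator of a slope}
\label{sect:Lax}

Introduce symbols $e_\gamma$ for $\gamma\in\bZ_{\ge0}\times\half\bZ$, with the product
\[
e_\gamma e_{\gamma'}=t^{\la\gamma,\gamma'\ra}e_{\gamma+\gamma'}.
\]
Let $\cA^+$ (resp.\ $\cA^-$) be the algebra of series in the $e_\gamma$ whose degrees
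are bounded below (resp.\ above) in each rank. We put
\[
\eta=e_{(0,1/2)},\qquad H=\eta+\eta^{-1},\qquad
\cB=1+\sum_{n\ge1}\sum_{d\in\bZ}B_n\,e_{(n,d)},
\]
and denote by $\sN$ the derivation that multiplies a term by its rank. Since
$\eta^je_{(n,d)}=t^{jn}e_{(n,d+j/2)}$ and $e_{(n,d)}\eta^j=t^{-jn}e_{(n,d+j/2)}$, and
since $B_n$ does not depend on $d$, we have
\begin{equation}
\label{eq:commute}
H\cB=\cB H.
\end{equation}
Next, write
\[
z^{2k}=b_{k,0}+\sum_{m=1}^kb_{k,m}(y^m+y^{-m}),
\qquad b_{k,m}=(-1)^{k-m}\binom{2k}{k-m}.
\]
The sum of $y^m+y^{-m}$ over $y=t,t^3,\dots,t^{2n-1}$ is
$(t^{2mn}-t^{-2mn})/(t^m-t^{-m})$. Hence \eqref{eq:B} gives
\begin{equation}
\label{eq:dB}
\partial_k\cB=b_{k,0}\,\sN\cB
+\sum_{m=1}^k\frac{b_{k,m}}{t^m-t^{-m}}\big(\eta^{2m}\cB-\cB\eta^{2m}\big).
\end{equation}

Fix a real number $\mu$, and define the \emph{height} of a vector by
\[
\hgt_\mu(n,d)=2(d-n\mu).
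\]
Thus $\eta$ has height $1$. For a series $M$, let $M_{>0}$, $M_0$ and $M_{\le0}$ be its
parts of the indicated heights. For a rational number $\nu$ let
$A_\nu=1+\sum S_\gamma e_\gamma$, the sum being over the integral vectors of slope
$\nu$ and positive rank. We form the products
\[
A^+=\prod_{\nu>\mu}A_\nu\in\cA^+,\qquad A^-=\prod_{\nu\le\mu}A_\nu\in\cA^-,
\]
with slopes decreasing from left to right. Each of their coefficients is a finite sum.
The recursion \eqref{eq:AB} says that
\begin{equation}
\label{eq:factor}
\cB=A^+A^-.
\end{equation}

An element of $\cA^+$ cannot always be multiplied by one of $\cA^-$, so let us check
the products that we need. For fixed rank and fixed $\rho$, the $t$-adic valuations of
the coefficients of $A^\pm$ are bounded below. This follows from \eqref{eq:sym} and
the non-negativity of the exponents in \eqref{eq:AB}. If $d+d'$ is fixed, then the
exponent of $t$ in $e_{(n,d)}e_{(m,c)}e_{(n',d')}$ is $2(n+2m+n')d$ plus a constant.
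Therefore $A^+MA^-$ converges, and can be bracketed in either way, whenever $M$ has
finitely many terms in each rank. The same holds if we replace $A^+$ or $A^-$ by a
derivative, or multiply at either end by a power of $\eta$.

\begin{prop}
\label{prop:Lax}
We have
\begin{equation}
\label{eq:Lax}
(A^+)^{-1}HA^+=A^-H(A^-)^{-1}.
\end{equation}
The common value is of the form
\begin{equation}
\label{eq:strip}
I_\mu=\eta+\eta^{-1}+\sum_{a\ge1}c_a(\mu)\,e_{(a,\lfloor a\mu\rfloor+1/2)}.
\end{equation}
\end{prop}

\begin{proof}
Denote the two sides of \eqref{eq:Lax} by $I^+\in\cA^+$ and $I^-\in\cA^-$. Both equal
$H$ in rank $0$. Suppose that they agree in ranks less than $N$. Their common part $I'$
in these ranks is a finite sum. Let $I_N^\pm$ be their parts of rank $N$. Modulo ranks
greater than $N$,
\[
HA^+=A^+I'+I_N^+,\qquad A^-H=I'A^-+I_N^-.
\]
Multiply the first equation by $A^-$ on the right, and the second by $A^+$ on the left.
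Then \eqref{eq:commute} and \eqref{eq:factor} give $I_N^+=I_N^-$.

In positive rank, the terms of $I^+$ have height greater than $-1$, and those of $I^-$
have height at most $1$. All degrees lie in $\half+\bZ$. This leaves one vector in each
rank, namely the one in \eqref{eq:strip}.
\end{proof}

We call $I_\mu$ the \emph{Lax operator of slope $\mu$}. Let $T_m$ be the polynomial of
degree $2m$ with $T_m(\eta+\eta^{-1})=\eta^{2m}+\eta^{-2m}$.

\begin{prop}
\label{prop:flow}
For every rational $\mu$,
\begin{equation}
\label{eq:qflow}
\partial_k\log A_\mu=b_{k,0}\,\sN\log A_\mu
+\sum_{m=1}^k\frac{b_{k,m}}{t^{-m}-t^m}\;T_m(I_\mu)_0 .
\end{equation}
\end{prop}

\begin{proof}
Fix $m$, put $M=T_m(I_\mu)$, and define
\[
E_m^+=\eta^{2m}A^+-A^+M_{>0},\qquad
E_m^-=M_{>0}A^--A^-\eta^{2m}=A^-\eta^{-2m}-M_{\le0}A^-.
\]
The last equality holds because $MA^-=A^-(\eta^{2m}+\eta^{-2m})$. Both series vanish in
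rank $0$. The terms of $E_m^+$ have positive height, and those of $E_m^-$ have
non-positive height. Moreover,
\[
E_m^+A^-+A^+E_m^-=\eta^{2m}\cB-\cB\eta^{2m}.
\]
By \eqref{eq:dB}, the series
\[
E^\pm=\partial_kA^\pm-b_{k,0}\,\sN A^\pm
-\sum_{m=1}^k\frac{b_{k,m}}{t^m-t^{-m}}\,E_m^\pm
\]
satisfy $E^+A^-+A^+E^-=0$. In the lowest rank in which one of them is non-zero, this
would read $E^++E^-=0$, which is impossible because of their heights. Hence $E^\pm=0$.
Now take the part of height $0$ of $E^-=0$. We have $(A^-)_0=A_\mu$ and
$(E_m^-)_0=-M_0A_\mu$. Terms of height $0$ commute with each other, and
\eqref{eq:qflow} follows.
\end{proof}

\section{The classical limit and a positive recursion}
\label{sect:limit}

Let $\Omega_\mu=(t^{-1}-t)\log A_\mu$. We say that a series is \emph{regular} if the
coefficient of every $p_\rho e_\gamma$ is a rational function in $t$ without a pole at
$t=1$. When we evaluate a regular series at $t=1$, we replace $e_\gamma$ with a
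commuting monomial $X^\gamma$.

\begin{lem}
\label{lem:regular}
All $\Omega_\mu$ and $I_\mu$ are regular. At $t=1$ and $p=0$, we have
\begin{equation}
\label{eq:initial}
\Omega_\mu=\sum_{j\ge1}\frac{(-1)^{j-1}}{j^2}X^{(j,j\mu)}\quad\text{for }\mu\in\bZ,
\qquad \Omega_\mu=0\quad\text{for }\mu\notin\bZ.
\end{equation}
\end{lem}

\begin{proof}
We use induction on the length. At $p=0$, Theorem~\ref{thm:known}(3) and Euler's
identity give $A_\mu=\prod_{i\ge0}(1+t^{2i+1}e_{(1,\mu)})$ for $\mu\in\bZ$, and
$A_\mu=1$ otherwise. This proves regularity of $\Omega_\mu$ in length $0$, and
\eqref{eq:initial}.

Suppose that all $\Omega_\nu$ are regular in lengths at most $\ell$. Conjugation by
$A_\nu$ is the exponential of $[\Omega_\nu,\,\cdot\,]/(t^{-1}-t)$, and
\begin{equation}
\label{eq:bracket}
\frac{[e_\gamma,e_\delta]}{t^{-1}-t}\longrightarrow
\la\delta,\gamma\ra\,X^{\gamma+\delta}\qquad\text{as }t\to1.
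\end{equation}
A given coefficient of $(A^+)^{-1}HA^+$ involves finitely many slopes. So all $I_\mu$
are regular in lengths at most $\ell$. By \eqref{eq:qflow}, all $\Omega_\mu$ are then
regular in length $\ell+1$.
\end{proof}

\emph{In the rest of the paper, $\Omega_\mu$, $I_\mu$ and $c_a(\mu)$ denote the values
at $t=1$.} Let $\gamma_\mu=(n_\mu,\mu n_\mu)$ be the primitive integral vector of slope
$\mu$ and positive rank. We define the \emph{wall function} of slope $\mu$ and its
coefficients by
\[
f_\mu=\exp\frac{\sN\Omega_\mu}{n_\mu}=1+\sum_{d/n=\mu}F_{n,d}\,X^{(n,d)}.
\]
By Section~\ref{sect:AB},
\begin{equation}
\label{eq:F=q}
F_{n,d}=F_{n,d+n}=F_{n,-d},\qquad\text{and}\qquad
F_{n,d}=q_{n,d}\ \text{ if }\gcd(n,d)=1.
\end{equation}
By \eqref{eq:bracket}, conjugation by $A_\nu$ becomes the automorphism
\begin{equation}
\label{eq:theta}
\theta_\nu(X^\delta)=X^\delta f_\nu^{\la\delta,\gamma_\nu\ra},
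\qquad \la\delta,\gamma_\nu\ra=n_\nu\hgt_\nu(\delta)\in\bZ.
\end{equation}

The two expressions \eqref{eq:Lax} for the Lax operator each contain negative terms.
For any given coefficient, however, one of them does not.

\begin{lem}
\label{lem:paths}
Consider the substitutions
\begin{equation}
\label{eq:subst}
X^\delta\longmapsto X^\delta f_\nu^{\,n_\nu|\hgt_\nu(\delta)|}.
\end{equation}
\begin{enumerate}
\item The terms of $I_\mu$ with $\hgt_\mu\le0$ are those obtained from $\eta^{-1}$ by
applying \eqref{eq:subst} for all $\nu>\mu$, in decreasing order.
\item The terms of $I_\mu$ with $\hgt_\mu\ge0$ are those obtained from $\eta$ by
applying \eqref{eq:subst} for all $\nu\le\mu$, in increasing order.
\end{enumerate}
In particular, $c_a(\mu)$ is a polynomial in the $F_{n,d}$ with $n\le a$, and its
coefficients are non-negative integers.
\end{lem}

\begin{proof}
For (1) we use $I_\mu=(A^+)^{-1}HA^+$. It is obtained from $H$ by applying
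$\theta_\nu^{-1}$ for $\nu>\mu$ in decreasing order. Multiplication by a non-constant
term of such an $f_\nu$ increases $\hgt_\mu$. So a term of height at most $0$ comes
from $\eta^{-1}$, and every intermediate monomial $X^\delta$ has $\hgt_\mu(\delta)\le0$.
Since $\delta$ has non-negative rank, $\hgt_\nu(\delta)\le0$ for $\nu>\mu$. Thus
$\theta_\nu^{-1}$ acts on $X^\delta$ by \eqref{eq:subst}. Part (2) follows in the same
way from $I_\mu=A^-H(A^-)^{-1}$.
\end{proof}

Let
\[
\Phi_k(u)=\sum_{m=1}^k\frac{b_{k,m}}{m}\,T_m(u)=\frac{u^{2k}}{k}+\cdots.
\]
The limit of \eqref{eq:qflow} is
\begin{equation}
\label{eq:cflow}
\partial_k\Omega_\mu=(-1)^k\binom{2k}{k}\sN\Omega_\mu+\Phi_k(I_\mu)_0 .
\end{equation}
The signs on the right-hand side disappear because of the next lemma, which is proved
in the appendix.

\begin{lem}
\label{lem:cheb}
\leavevmode
\begin{enumerate}
\item For $0<i<r$, the coefficient of $V^r\eta^{2i-r}$ in
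$\Phi_k(\eta+\eta^{-1}+V)$ is $L_k(r,i)$.
\item The constant term in $\eta$ of $\Phi_k\big((1+v)\eta+\eta^{-1}\big)$ is
\[
\binom{2k}{k}\int_0^v\frac{s^k-(-1)^k}{1+s}\,ds.
\]
\end{enumerate}
\end{lem}

\begin{thm}
\label{thm:positive}
For every rational $\mu$,
\begin{equation}
\label{eq:positive}
\partial_kf_\mu=\binom{2k}{k}\big(f_\mu^{\,n_\mu}-1\big)^k\,\sN f_\mu
+\frac{1}{n_\mu}\,f_\mu\,\sN\Psi_{k,\mu},
\end{equation}
where
\begin{equation}
\label{eq:Psi}
\Psi_{k,\mu}=\sum_{d/n=\mu}X^{(n,d)}\sum_{r\ge2}\ \sum_{a_1+\cdots+a_r=n}
L_k\big(r,\{a_1\mu\}+\cdots+\{a_r\mu\}\big)\prod_{j=1}^rc_{a_j}(\mu).
\end{equation}
\end{thm}

\begin{proof}
Put $v=f_\mu^{\,n_\mu}-1$, so that $\sN\Omega_\mu=\log(1+v)$. By \eqref{eq:Lax}, the
part of $I_\mu$ of height $1$ is $\theta_\mu(\eta)=(1+v)\eta$. It consists of $\eta$
and the terms of \eqref{eq:strip} with $a\mu\in\bZ$.

Write $I_\mu=\eta+\eta^{-1}+V$, and expand $\Phi_k(I_\mu)$ in powers of $V$. Let
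$d/n=\mu$. A product of $r$ terms of $V$, whose ranks $a_1,\dots,a_r$ add up to $n$,
has degree
\[
d-i+\frac r2,\qquad\text{where } i=\sum_j\{a_j\mu\}\in\{0,1,\dots,r-1\}.
\]
It contributes to $X^{(n,d)}$ when it is multiplied by $\eta^{2i-r}$. By
Lemma~\ref{lem:cheb}(1), the products with $i>0$ contribute $\Psi_{k,\mu}$. The
products with $i=0$ are those whose factors all belong to $v\eta$, so their
contribution is given by Lemma~\ref{lem:cheb}(2). Thus \eqref{eq:cflow} becomes
\[
\partial_k\Omega_\mu=\binom{2k}{k}\int_0^v\frac{s^k}{1+s}\,ds+\Psi_{k,\mu}.
\]
We apply $\sN$, and use $\sN\Omega_\mu=\log(1+v)=n_\mu\log f_\mu$ on both sides. The
result is \eqref{eq:positive}.
\end{proof}

Lemma~\ref{lem:paths} and Theorem~\ref{thm:positive} form a closed system. The terms of
length at most $\ell$ in the wall functions determine those in the $c_a(\mu)$, and
\eqref{eq:positive} then gives the terms of length $\ell+1$ in the wall functions. By
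\eqref{eq:initial}, the initial values are
\begin{equation}
\label{eq:finitial}
f_\mu\big|_{p=0}=1+X^{(1,\mu)}\quad\text{for }\mu\in\bZ,
\qquad f_\mu\big|_{p=0}=1\quad\text{for }\mu\notin\bZ.
\end{equation}
No subtraction occurs at any stage. Hence we have

\begin{cor}
\label{cor:nonneg}
The coefficient of every $p_\rho$ in $F_{n,d}$ and in $c_a(\mu)$ is non-negative.
\end{cor}

\section{The weights and the signs}
\label{sect:signs}

We start with integral slopes, for which $\Psi_{k,\mu}=0$. Write $f_0=1+R(x)$, where
$x=X^{(1,0)}$ and $R=\sum_nR_nx^n$. Then \eqref{eq:positive} reads
\begin{equation}
\label{eq:Hopf}
\partial_kR=\binom{2k}{k}R^k\,x\frac{\partial R}{\partial x},\qquad R\big|_{p=0}=x.
\end{equation}
Its solution is determined by $R=x\exp\sum_k\binom{2k}{k}p_kR^k/k$. The Lagrange
inversion formula gives
\begin{equation}
\label{eq:Rn}
\frac{R_n}{n}=\sum_{|\rho|=n-1}n^{\ell(\rho)-2}
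\prod_i\binom{2\rho_i}{\rho_i}\;\frac{p_\rho}{z_\rho},
\end{equation}
where $z_\rho$ is the order of the centralizer of a permutation of cycle type $\rho$.
In particular, $R_n$ has weight $n-1$ and contains every $p_\rho$ of that weight.

For the other slopes we use three additive gradings. On a monomial $p_\rho X^{(n,d)}$
they take the values
\[
w_0=n-|\rho|,\qquad w_1=|\rho|-(n-d),\qquad w_2=|\rho|-d.
\]
Condition \eqref{eq:range} says that $w_0\ge1$ and $w_1,w_2\ge0$. The non-constant terms
of $f_0$ have $w_0=1$, $w_1=-1$ and $w_2\ge0$. Those of $f_1$ have $w_0=1$, $w_1\ge0$
and $w_2=-1$.

\begin{prop}
\label{prop:bounds}
Let $0<\mu<1$.
\begin{enumerate}
\item The non-constant terms of $f_\mu$ satisfy $w_0\ge1$ and $w_1,w_2\ge0$.
\item The terms of $V=I_\mu-\eta-\eta^{-1}$ satisfy $w_0\ge1$ and $w_1,w_2\ge-\half$.
\end{enumerate}
\end{prop}

\begin{proof}
We use induction on the length, for all $\mu$ at once. In length $0$, (1) is vacuous.
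Assume (1) in lengths at most $\ell$.

Consider a term of $V$ of non-negative height, and apply Lemma~\ref{lem:paths}(2). On
the way from $\eta$ to this term, the height drops by at most $1$. An integral vector
of negative slope has height less than $-2$, so negative slopes do not contribute. The
first slope to contribute is $0$, and it replaces $\eta$ with $\eta f_0$. The terms of
$\eta f_0$ have $w_1,w_2\ge-\half$, and the later factors do not decrease $w_1$ or
$w_2$. At least one non-constant factor is used, so $w_0\ge1$. A term of negative
height is treated in the same way, starting from $\eta^{-1}f_1$. This proves (2) in
lengths at most $\ell$.

A term of $f_\mu$ of length $\ell+1$ is, for some $k$, a multiple of $p_k$ times a term
of length $\ell$ on the right-hand side of \eqref{eq:positive}. A term of the first
summand is a product of at least $k+1$ non-constant terms of $f_\mu$, so (1) holds for
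it after multiplication by $p_k$. A term of $p_k\Psi_{k,\mu}$ comes from
$p_kV^r\eta^{2i-r}$ with $L_k(r,i)\ne0$. By (2) it has
\[
w_0\ge r-k\ge1,\qquad w_1\ge k-(r-i)\ge0,\qquad w_2\ge k-i\ge0.
\]
Multiplication by $f_\mu$ preserves these inequalities.
\end{proof}

It follows that $F_{n,d}$ and $c_a(\mu)$ are polynomials, of weights at most $n-1$ and
$a-1$. We next recover the fact that the top component does not depend on the degree.

\begin{prop}
\label{prop:top}
The component of weight $n-1$ of $F_{n,d}$ is $R_n/n_{d/n}$. For $0<\mu<1$, the
component of weight $a-1$ of $c_a(\mu)$ is $R_a$. In particular, $c_1(\mu)=1$.
\end{prop}

\begin{proof}
These are the terms with $w_0=1$. In Lemma~\ref{lem:paths} such a term uses exactly one
non-constant factor, which multiplies $\eta^{\pm1}$. It is therefore the top component
of $n_\nu F_{a,a\nu}$ for one slope $\nu$. So in each length the first assertion
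implies the second.

The first assertion holds for integral slopes, and in length $0$. Assume it in lengths
at most $\ell$, and let $0<\mu=d/n<1$. Multiply \eqref{eq:positive} by $n_\mu$, and keep
the terms with $w_0=k+1$. In \eqref{eq:Psi} only $r=k+1$ survives, and
$L_k(k+1,i)=\frac{1}{k+1}\binom{2k}{k}$ for $1\le i\le k$. In length $\ell$, the
coefficient of $X^{(n,d)}$ on the right-hand side is thus
\[
\frac{n}{k+1}\binom{2k}{k}\sum_{a_1+\cdots+a_{k+1}=n}R_{a_1}\cdots R_{a_{k+1}}.
\]
Here the first summand of \eqref{eq:positive} supplies the compositions whose parts are
all divisible by $n_\mu$, and the second supplies the rest. By \eqref{eq:Hopf}, this
expression is $\partial_kR_n$.
\end{proof}

We can now prove Theorem~\ref{thm:main}. The induction requires that we drop the
coprimality assumption.

\begin{thm}
\label{thm:support}
For all integers $0<d<n$, the coefficient of $p_\rho$ in $F_{n,d}$ is positive if
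\eqref{eq:range} holds, and is zero otherwise.
\end{thm}

\begin{proof}
The vanishing is Proposition~\ref{prop:bounds}(1). For positivity we use induction on
$n$. By Corollary~\ref{cor:nonneg}, it suffices to exhibit one positive contribution.
By \eqref{eq:F=q} we may assume that $\mu=d/n\le\half$.

At $p=0$ we have $f_\mu=1$ and $c_1(\mu)=1$. We also have $c_a(\mu)=0$ for $a\ge2$,
because a term of $V$ without $p$ has $w_1+w_2=-a$. Hence \eqref{eq:positive} gives
\begin{equation}
\label{eq:linear}
\partial_kF_{n,d}\big|_{p=0}=\frac{n}{n_\mu}\,L_k(n,d),
\end{equation}
which settles the partitions with one part.

Now let $p_\rho=p_kp_\sigma$ with $s=|\sigma|\ge1$, so that $n-d\le k+s\le n-1$. For
$a\ge1$ put
\[
D(a)=\lfloor a\mu\rfloor,\qquad E(a)=a-1-D(a).
\]
When $a$ increases by $1$, exactly one of $D$ and $E$ increases by $1$. Let $a$ be the
least integer such that
\[
a\ge s+1\qquad\text{and}\qquad E(a)\ge n-d-k.
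\]
The integer $n-k$ satisfies both conditions, so $a\le n-k$. Consider the composition
$(a,1,\dots,1)$ of $n$ in \eqref{eq:Psi}. It has $r=n-a+1\ge k+1$ parts, and its value of
$i$ is $d-D(a)=\lceil(r-1)\mu\rceil$. Therefore
\[
1\le i\le r-i=n-d-E(a)\le k,
\]
and $L_k(r,i)>0$. We are done if $p_\sigma$ occurs in $c_a(\mu)$. For $a=s+1$ it does,
by Proposition~\ref{prop:top}.

Suppose that $a>s+1$, and write $D=D(a)$ and $E=E(a)$. The minimality of $a$ gives
$E=n-d-k$ and $D(a-1)=D$. Hence
\[
E\le s\le a-2=D+E-1,\qquad 1\le D\le(a-1)\mu.
\]
If $\mu<\half$, the last inequality implies $D<E$. There are three cases.

\smallskip
\noindent\textbf{Case 1:} $\mu<\half$ and $\{a\mu\}>\half$. The term of rank $a$ in
$I_\mu$ has negative height. By Lemma~\ref{lem:paths}(1), $c_a(\mu)$ contains a
positive multiple of $F_{a,D+1}$. Since $\max(D+1,E)=E\le s\le a-1$, the monomial
$p_\sigma$ occurs in $F_{a,D+1}$ by the induction hypothesis.

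\smallskip
\noindent\textbf{Case 2:} $\mu<\half$ and $\{a\mu\}\le\half$. We use
Lemma~\ref{lem:paths}(2). Slope $0$ produces the term $X^{(1,1/2)}$ from $\eta$. At the
slope $\nu=D/(a-1)\le\mu$ this term is multiplied by a positive power of $f_\nu$,
because $\nu<\half$. So $c_a(\mu)$ contains a positive multiple of $F_{a-1,D}$. Since
$\max(D,E)=E\le s\le a-2$, the monomial $p_\sigma$ occurs in $F_{a-1,D}$.

\smallskip
\noindent\textbf{Case 3:} $\mu=\half$. The condition $D(a-1)=D(a)$ forces $a$ to be
odd. So $D=E=d-k$ and $D\le s\le2D-1$, and $p_\sigma$ occurs in $F_{2D,D}$. This time we
use a different term of \eqref{eq:positive}. The series $\Psi_{k,\mu}$ contains
$L_k(2k,k)X^{(2k,k)}$, and $L_k(2k,k)>0$. Hence $f_\mu\,\sN\Psi_{k,\mu}$ contains
$p_\sigma X^{(n,d)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:rec}]
The first is the coprime case of Theorem~\ref{thm:support}. For the second, take the
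coefficient of $X^{\gamma_\mu}$ in \eqref{eq:positive}. The first summand starts in rank
$2n_\mu$, so we obtain \eqref{eq:rec}. Since $p_k=kC_k$ modulo products, the last
assertion is \eqref{eq:linear}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Part (1) is immediate from \eqref{eq:range}. For (2), the polynomials $q_{n,d}$ with
$d\le n/2$ have distinct lowest weights $n-d$, so they are linearly independent. By
\cite{Bu}, fibered knots in $S^3$ realize all integer values of
$(C_1,\dots,C_{n-1})$.

For (3), passing to the connected sum of $m$ copies replaces $p_\sigma$ with
$m^{\ell(\sigma)}p_\sigma$. The monomial $C_\rho$ occurs in $p_\rho$ with coefficient
$\prod_i\rho_i$. It occurs in another $p_\sigma$ only if $|\sigma|=|\rho|$ and
$\ell(\sigma)<\ell(\rho)$. So the coefficient of $C_\rho$ vanishes if \eqref{eq:range}
fails. If \eqref{eq:range} holds, it is a polynomial in $m$ of degree $\ell(\rho)$ with
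a positive leading coefficient.
\end{proof}

\section{The component of lowest weight}
\label{sect:low}

Let $Z$ and $Y$ be commuting variables. For coprime integers $a,b\ge0$ and a power
series $G$ in $Z^aY^b$ with constant term $1$, let $\tau_{a,b}[G]$ be the automorphism
\[
Z\longmapsto ZG^{\,b},\qquad Y\longmapsto YG^{-a}.
\]
Given $P=1+\sum_{j\ge1}P_jZ^j$ and $Q=1+\sum_{j\ge1}Q_jY^j$, there is a unique
factorization
\begin{equation}
\label{eq:scatter}
\tau_{0,1}[Q]\circ\tau_{1,0}[P]=\prod_{(a,b)}\tau_{a,b}[G_{a,b}],
\end{equation}
in which $b/a$ increases from $0$ to $\infty$ as we go from left to right (see
\cite{GPS}). The outer factors have $G_{1,0}=P$ and $G_{0,1}=Q$, and
$G_{1,1}=1+P_1Q_1ZY+\cdots$.

\begin{thm}[\cite{BLM1,BLM2}]
\label{thm:BLM}
Every coefficient of every $G_{a,b}$ is a polynomial in the $P_j$ and $Q_j$ with
non-negative integer coefficients.
\end{thm}

\begin{prop}
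\label{prop:low}
Take $P=\big(\sum_kC_kZ^k\big)^2$ and $Q=(1+Y)^2$. For coprime $n$ and $d$ with
$0<d<n/2$, the component of weight $n-d$ of $q_{n,d}$ is one half of the coefficient of
$Z^{n-d}Y^{n-2d}$ in $G_{n-d,\,n-2d}$.
\end{prop}

\begin{proof}
We show that the two sides obey the same recursion. Put
\[
Z=X^{(2,1)},\qquad Y=X^{(-1,-1)},\qquad\text{so that}\qquad
X^{(n,d)}=Z^{n-d}Y^{n-2d}.
\]
As $b/a$ increases from $0$ to $1$, the slope of $Z^aY^b$ decreases from $\half$ to $0$.
Since $\la(2,1),(-1,-1)\ra=2$, formula \eqref{eq:theta} with a wall function $f$ in
$Z^aY^b$ defines the automorphism $\tau_{a,b}[f^2]$.

For $0<\mu<1$, let $\bar f_\mu$ and $\bar\Omega_\mu$ be the parts of $f_\mu$ and
$\Omega_\mu$ with $w_1=0$, and let $\bar I_\mu$ be the part of $I_\mu$ with
$w_1=-\half$. By Proposition~\ref{prop:bounds}, these are the lowest parts for the
grading $w_1$. Let $\bar\theta_\mu$ be defined by \eqref{eq:theta} with $\bar f_\mu$ in
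place of $f_\mu$.

For $\half<\nu<1$ we have $\bar f_\nu=1$, because $w_1=w_2+2d-n>0$ on the non-constant
terms of $f_\nu$. So $\bar I_\mu$ is constant for $\half\le\mu<1$. If $\mu>1-1/a$, the
terms of $I_\mu$ of rank $a$ have degree $a-\half$, and hence $w_1=w_2+a-1\ge a-\frac32$.
Only $a=1$ can contribute to $\bar I_\mu$. Therefore
\[
\bar I_{1/2}=\eta^{-1}+X^{(1,1/2)},\qquad \bar I_{1/2}^{\;2}=Z(1+Y)^2.
\]
For $0<\mu\le\half$, let $\bar\Theta_\mu$ be the composition of the $\bar\theta_\nu$
with $\mu<\nu\le\half$, the slopes decreasing from left to right. Then
$\bar I_\mu=\bar\Theta_\mu^{-1}(\bar I_{1/2})$ by \eqref{eq:Lax}. The part of
\eqref{eq:cflow} with $w_1=-k$ is
\begin{equation}
\label{eq:lowflow}
\partial_k\bar\Omega_\mu=\frac1k\Big(\bar\Theta_\mu^{-1}\big(Z^k(1+Y)^{2k}\big)\Big)_0,
\qquad \bar\Omega_\mu\big|_{p=0}=0.
\end{equation}
By induction on the length, \eqref{eq:lowflow} determines all $\bar\Omega_\mu$ with
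$0<\mu\le\half$.

Now let $\Theta$ be the automorphism \eqref{eq:scatter}. For a series
$U=\sum_\gamma U_\gamma X^\gamma$, let $\xi[U]$ be the derivation
$X^\delta\mapsto\sum_\gamma\la\delta,\gamma\ra U_\gamma X^{\delta+\gamma}$. It is the
Hamiltonian vector field of $U$ for the Poisson bracket
$\{X^\delta,X^\gamma\}=\la\delta,\gamma\ra X^{\delta+\gamma}$. Each factor in
\eqref{eq:scatter} is of the form $\exp\xi[U]$ and preserves the bracket. By
\eqref{eq:p}, $\tau_{1,0}[P]=\exp\xi\big[\sum_kp_kZ^k/k^2\big]$. The left-hand side of
\eqref{eq:scatter} therefore gives
\[
(\partial_k\Theta)\,\Theta^{-1}=\xi\big[Z^k(1+Y)^{2k}/k\big].
\]
Write the right-hand side as $\Theta_+\,\tau\,\Theta_-$, where $\tau=\exp\xi[U_\mu]$ is
the factor whose direction has slope $\mu\in(0,\half]$. Then
\[
\xi\big[\Theta_+^{-1}\big(Z^k(1+Y)^{2k}\big)/k\big]
=\Theta_+^{-1}\partial_k\Theta_++\xi[\partial_kU_\mu]
+\tau\,(\partial_k\Theta_-)\Theta_-^{-1}\,\tau^{-1}.
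\]
The Hamiltonian of the first term on the right involves only directions that come
strictly before that of $\tau$. The Hamiltonian of the third involves only directions
that come strictly after it. So the $U_\mu$ satisfy the system \eqref{eq:lowflow}, with
$\Theta_+$ in the role of $\bar\Theta_\mu$. They vanish at $p=0$, where $P=1$. Hence
$U_\mu=\bar\Omega_\mu$, and the function $G_{a,b}$ of this direction is
$\bar f_\mu^{\,2}$. The proposition follows by taking its first coefficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:extreme}]
We have $q_{2,1}=C_1$, so let $n\ge3$ and $d<n/2$. The coefficients of $P$ in
Proposition~\ref{prop:low} are positive polynomials in the $C_k$. By
Theorem~\ref{thm:BLM}, the component of weight $n-d$ of $q_{n,d}$ has non-negative
coefficients. For $d=1$ this is the component of weight $n-1$, which does not depend on
$d$ by Proposition~\ref{prop:top}. If $d\le2$, there are no other components by
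Theorem~\ref{thm:main}.
\end{proof}

\begin{rem}
If we regard $p_k$ as a power sum, then $C_k$ is a complete symmetric function, and
\eqref{eq:Rn} is the Frobenius characteristic computed by Bousquet-M\'elou, Chapuy and
Pr\'eville-Ratelle \cite{BCP}. Their theorem shows that the top component of $q_{n,d}$
is a sum over the intervals of the Tamari lattice of size $n-1$. Each interval
contributes a factor $C_k$ for every ascent of length $k$ in its upper path. For a
bijective link between Tamari intervals and the combinatorics behind
Theorem~\ref{thm:BLM}, see \cite{BLM3}.
\end{rem}

The part of Question~\ref{q:main} that our argument does not reach is the following.
Its first instance is the component of weight $5$ of $q_{7,3}$.

\begin{quest}
Suppose that $\max(d,n-d)<|\rho|<n-1$ and that $\rho$ has at least two parts. Is the
coefficient of $C_\rho$ in $q_{n,d}$ non-negative?
\end{quest}

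\appendix

\section{Calculation of the Chebyshev coefficients}

We prove Lemma~\ref{lem:cheb}. Put $u=\eta+\eta^{-1}$ and $z=\eta-\eta^{-1}$. Since
$T_m'(u)=2m(\eta^{2m}-\eta^{-2m})/z$, we have $\Phi_k'(u)=2z^{2k-1}+O(u^{-1})$ as
$\eta\to\infty$. In other words,
\begin{equation}
\label{eq:polpart}
\Phi_k'(u)\ \text{ is the polynomial part of }\ 2(u^2-4)^{k-1/2}
\ \text{ at }u=\infty.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:cheb}(1)]
The operator $(u^2-4)\frac{d}{du}-(2k-1)u$ annihilates $(u^2-4)^{k-1/2}$. By
\eqref{eq:polpart}, it sends $\Phi_k'$ to a constant. Differentiating $r\ge1$ times, we
find that $W=\Phi_k^{(r)}/r!$ satisfies the Gegenbauer equation
\[
(u^2-4)W''+(2r-2k+1)\,uW'-r(2k-r)\,W=0.
\]
In terms of $\vartheta=\eta\,d/d\eta$, it reads
\[
(\eta-\eta^{-1})\big(\vartheta^2-r(2k-r)\big)W
+2(r-k)(\eta+\eta^{-1})\,\vartheta W=0.
\]
Write $W=\sum_{i\in\bZ}\phi_i\,\eta^{2i-r}$. We have to show that $\phi_i=L_k(r,i)$ for
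$0<i<r$. The coefficient of $\eta^{2i-r+1}$ in the last equation gives
\begin{equation}
\label{eq:twoterm}
i\,(k-i)\,\phi_i=(r-i-1)(k-r+i+1)\,\phi_{i+1}.
\end{equation}
If $2\le r\le k$, the case $i=r-1$ of \eqref{eq:twoterm} gives $\phi_{r-1}=0$, and
descending induction gives $\phi_i=0$ for $0<i<r$. If $r>2k$, then $W=0$. In both cases
$L_k(r,i)=0$.

Suppose that $k<r\le2k$. The polynomial $W$ has degree $2k-r$, so $\phi_i=0$ unless
$r-k\le i\le k$. Its leading coefficient is
\[
\phi_k=\frac1k\binom{2k}{r}=L_k(r,k).
\]
For $r-k\le i<k$, equation \eqref{eq:twoterm} determines $\phi_i$ from $\phi_{i+1}$.
The numbers \eqref{eq:L} satisfy the same equation, so $\phi_i=L_k(r,i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cheb}(2)]
Let $\psi(v)$ be the constant term in question. We have $\psi(0)=0$, because
$\eta^{2m}+\eta^{-2m}$ has no constant term. By \eqref{eq:polpart}, the coefficient of
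$u^{2j}$ in $\Phi_k$ is $\binom{k-1/2}{k-j}(-4)^{k-j}/j$ for $1\le j\le k$. The constant
term of $\big((1+v)\eta+\eta^{-1}\big)^{2j}$ is $\binom{2j}{j}(1+v)^j$. Using
\[
4^{k-j}\binom{k-1/2}{k-j}\binom{2j}{j}=\binom{2k}{k}\binom{k}{j},
\]
we obtain
\[
\psi'(v)=\binom{2k}{k}\sum_{j=1}^k\binom kj(-1)^{k-j}(1+v)^{j-1}
=\binom{2k}{k}\frac{v^k-(-1)^k}{1+v}.\qedhere
\]
\end{proof}

\end{document}
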